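# The ∂̄-equation on families of Stein manifolds without loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J_b$ be Stein structures of Hölder class $C^{k,\alpha}$ on a manifold $X$, depending in a $C^l$ way on a parameter $b$. We prove that the equation $\bar\partial_b f_b=\beta_b$ is always globally solvable, with a gain of one derivative on $X$ and no loss in $b$, if and only if the family is tame. No relation between $k$ and $l$ is needed. For open Riemann surfaces this removes the hypothesis $l\le k+1$ from a theorem of Forstnerič. On surfaces we also obtain holomorphic dependence on a parameter in a Stein manifold.

## 1. Introduction

### Setting

Let $X$ be a second countable smooth manifold of dimension $2n$. Let $0<\alpha<1$ and $k,l,m\in\{0,1,\dots,\infty\}$. The parameter space $B$ is a finite-dimensional paracompact $C^l$ manifold if $l\ge1$, and any paracompact Hausdorff space if $l=0$.

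A family $\{u_b\}_{b\in B}$ of tensor fields is *of class* $C^{l,(m,\alpha)}$ if $b\mapsto u_b|_K$ is a $C^l$ map into $C^{m',\alpha}(K)$ for every smoothly bounded compact $K\subset X$ and every finite $m'\le m$.

Throughout, $\{J_b\}$ is a family of integrable complex structures of class $C^{l,(k,\alpha)}$. If $n\ge2$ we assume $k\ge1$, so that integrability has its classical meaning. We write $\bar\partial_b=\bar\partial_{J_b}$, understood in the sense of currents when necessary. The $J_b$-holomorphic hull of a compact set $K$ is denoted by $\widehat K_b$.

Following [FS], a family of Stein structures is *tame* if, for every $b_0\in B$, every compact $K$ and every open $W\supset\widehat K_{b_0}$, we have $\widehat K_b\subset W$ for all $b$ near $b_0$. Every family on an open surface is tame, because there $\widehat K_b$ is the union of $K$ and the relatively compact components of $X\setminus K$. See [FS, FL] for tame examples and [FS, HKR] for non-tame examples in higher dimensions.

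### Previous results

* For $n=1$, Forstnerič [F2, Theorem 1.1] solved $\bar\partial_bf_b=\beta_b$ for $(0,1)$-forms of class $C^{l,(k,\alpha)}$, with $f$ of class $C^{l,(k+1,\alpha)}$, on compact domains with $C^{k+1,\alpha}$ boundary. He obtained global solutions on $X$ **when $l\le k+1$** [F2, Corollary 1.2], and left open whether this restriction is necessary. It comes from the Runge theorem in [F1], whose May 2026 version still requires it.
* In every dimension, Forstnerič and Sigurðardóttir [FS, Theorem 8.1] solved the equation on tame families with **smooth** structures and forms and **continuous** dependence on a locally compact parameter. This is the case $k=m=\infty$, $l=0$.
* Ji and Yao [JY] proved global nonsolvability for the non-tame family constructed in [FS].
* Related results concern the $C^\infty$ category (Hamilton [Ha], Jurchescu [Ju]), continuity in $J$ with a loss of derivatives (Greene–Krantz [GrK]), and variable domains in $\mathbb C^n$ (Gong–Kim [GK]).

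### New results

Let $0\le p\le n$ and $1\le q\le n$. We assume
$$m\le k\ \text{ if }(p,q)=(0,1),\qquad m+1\le k\ \text{ otherwise}.\tag{1}$$
This is the natural range, since the bundles of forms of type $(p,q)\neq(0,0)$ are in general only of class $C^{k,\alpha}$.

**Theorem A.** *Suppose that every $(X,J_b)$ is Stein. Let $0\le l\le\infty$ be arbitrary.*

*(a) Assume that the family is tame. For every family of $\bar\partial_b$-closed $(p,q)$-forms $\beta_b$ of class $C^{l,(m,\alpha)}$ there is a family of $(p,q-1)$-forms $f_b$ of class $C^{l,(m+1,\alpha)}$ with*
$$\bar\partial_bf_b=\beta_b\quad\text{on $X$ for every }b\in B.$$

*(b) Assume that the family is not tame and that $B$ is metrizable (automatic if $l\ge1$). Then there is a family of $\bar\partial_b$-closed $(0,1)$-forms of class $C^{l,(k,\alpha)}$ for which no family of solutions is even locally bounded on $B\times X$.*

**Corollary B.** *Corollary 1.2 of [F2] holds for all $k,l\in\{0,1,\dots,\infty\}$. Theorem 1.1 of [F2] holds for all such $k,l$ on every relatively compact domain with Lipschitz boundary.*

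For example, merely Hölder continuous structures and forms on a surface that depend smoothly on $b$ admit global $C^{1,\alpha}$ solutions that depend smoothly on $b$.

On surfaces we can go further. Let $X$ be an open Riemann surface with a holomorphic immersion $z:X\to\mathbb C$, which exists by the Gunning–Narasimhan theorem. Complex structures $J_b$ with the same orientation correspond to Beltrami coefficients $\mu_b$ with $|\mu_b|<1$, and
$$\bar\partial_bf=\frac{\Lambda_bf}{1-|\mu_b|^2}\,(d\bar z+\bar\mu_b\,dz),\qquad \Lambda_b=\partial_{\bar z}-\mu_b\partial_z .$$

**Theorem C.** *Let $B$ be a Stein manifold and $k<\infty$. Let $b\mapsto\mu_b$ and $b\mapsto g_b$ be holomorphic maps $B\to C^{k,\alpha}_{\rm loc}(X)$ with $|\mu_b|<1$. Then there is a holomorphic map $b\mapsto f_b\in C^{k+1,\alpha}_{\rm loc}(X)$ with $\Lambda_bf_b=g_b$ for all $b\in B$.*

The analogue for real analytic dependence is false (Section 6).

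### Method and standard tools

The proofs in [F1, FS] straighten $J_b$ by diffeomorphisms depending on $b$. Differentiating their inverses in $b$ costs derivatives on $X$. We never straighten the family. Instead we differentiate a weighted Green operator on a scale of spaces where each $b$-derivative costs only an arbitrarily small amount of decay at the boundary. The use of large weights goes back to Hörmander and Kohn. The decay estimate follows Agmon [Ag]; compare [BC].

We use the following standard facts.

1. The holomorphic charts of a complex structure of class $C^{k,\alpha}$ are of class $C^{k+1,\alpha}$ (Korn–Lichtenstein for $n=1$; [We] for $k\ge1$).
2. If $K$ is compact in a Stein manifold and $W\supset\widehat K$ is open, there is a smooth strictly plurisubharmonic exhaustion $\rho$ with $\rho<0$ on $K$ and $\rho>0$ off $W$ [Hö, Theorem 5.1.6]. We also use the Oka–Weil theorem, the solution of the Levi problem, and the equality of holomorphic and plurisubharmonic hulls on Stein manifolds [Hö, Chapter 5].
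3. On a smoothly bounded domain $\Omega\Subset X$ in an open Riemann surface, $\bar\partial:C^{k+1,\alpha}(\overline\Omega)\to C^{k,\alpha}_{0,1}(\overline\Omega)$ has a bounded linear right inverse for finite $k$ [F1, Section 3].
4. Friedrichs' lemma, Gårding's inequality, and interior $L^r$ and Schauder regularity hold for first order systems with injective symbol and $C^1$ leading coefficients (see e.g. [Mo]). The $C^{m+1,\alpha}$ estimate requires $C^{m,\alpha}$ coefficients. The constants are uniform under small perturbations of the coefficients in these norms.

## 2. Reduction to a statement local in the parameter

For an integer $\nu\ge0$ put
$$|u|_{\nu,U,K}=\max_{|\kappa|\le\min(l,\nu)}\ \sup_{b\in U}\ \|\partial_b^\kappa u_b\|_{C^{\min(m,\nu)+1,\alpha}(K)} .$$
Here $\partial_b^\kappa$ denotes parameter derivatives in a fixed chart of $B$. There are none if $l=0$.

**Proposition 1.** *Suppose that $(X,J_{b_0})$ is Stein. Let $K,L\subset X$ be compact, with $K$ smoothly bounded or empty. Let $W\supset\widehat K_{b_0}$ be open and let $\nu\ge0$. For $b$ near $b_0$, let $\beta_b$ be $\bar\partial_b$-closed $(p,q)$-forms of class $C^{l,(m,\alpha)}$ that vanish on $W$.*

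*Then there are a neighbourhood $U$ of $b_0$ and, for all large integers $N$, families $\{u_b^N\}_{b\in U}$ of $(p,q-1)$-forms on $X$ of class $C^{l,(m+1,\alpha)}$ such that*

1. *$\bar\partial_bu_b^N=\beta_b$ near $L$;*
2. *$|u^N|_{\nu,U,K}\to0$ as $N\to\infty$;*
3. *$u_b^N=0$ for every $b$ with $\beta_b=0$.*

**Proof of Theorem A(a), assuming Proposition 1.** Solutions can be patched by partitions of unity on $B$. So if $l\ge1$ we may assume that $B$ is open in a Euclidean space.

Exhaust $X$ by smoothly bounded compact sets $K_\nu\subset\operatorname{int}K_{\nu+1}$, with $K_0=\emptyset$. Starting with $f^0=0$, we construct families $f^\nu$ of class $C^{l,(m+1,\alpha)}$ on $B\times X$ with the following property.

$(*_\nu)$ Every $b_0\in B$ has a neighbourhood $U$ and an open set $W\supset\widehat{(K_\nu)}_{b_0}$ such that $\bar\partial_bf_b^\nu=\beta_b$ on $W$ for all $b\in U$.

Suppose $f^\nu$ is given, and fix $b_0$. By tameness there is a compact $L$ whose interior contains $\widehat{(K_{\nu+1})}_b$ for all $b$ near $b_0$. Apply Proposition 1 to $K_\nu$, $L$ and the forms $\beta_b-\bar\partial_bf_b^\nu$.

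Doing this for all $b_0$ gives an open cover $\{U_i\}$ of $B$, compact sets $L_i$, and sequences $u_i^N$. We may assume $\widehat{(K_{\nu+1})}_b\subset\operatorname{int}L_i$ for $b\in U_i$. Take a locally finite $C^l$ partition of unity with $\operatorname{supp}\chi_i\subset U_i$. If $l\ge1$, refine the cover so that $i=1,2,\dots$ and the supports are compact. Put
$$f^{\nu+1}=f^\nu+\sum_i\chi_i\,u_i^{N_i}.$$
Then $(*_{\nu+1})$ holds at any $b_0$, with $W$ the intersection of the finitely many sets $\operatorname{int}L_i$ for which $b_0\in\operatorname{supp}\chi_i$.

If $l=0$, choose $N_i$ with $|u_i^{N_i}|_{\nu,U_i,K_\nu}\le2^{-\nu}$. If $l\ge1$, choose $N_i$ with $|\chi_iu_i^{N_i}|_{\nu,B,K_\nu}\le2^{-\nu-i}$. In both cases
$$|f^{\nu+1}-f^\nu|_{\nu,B,K_\nu}\le2^{-\nu}.$$
Hence $f^\nu$ converges to a family of class $C^{l,(m+1,\alpha)}$, which solves the equation on $X$. ∎

## 3. Proof of Proposition 1: preliminaries and the case $k=0$

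Write $J_0=J_{b_0}$ and give $X$ the smooth structure defined by $J_0$. By fact 1, this fixed change does not affect Hölder classes of functions up to $C^{k+1,\alpha}$, or of tensors up to $C^{k,\alpha}$.

We work on an open set $\Omega\Subset X$ containing $K\cup L$. It suffices to construct $u^N$ on $\Omega$, and then multiply it by a fixed cutoff function equal to $1$ near $K\cup L$.

The neighbourhood $U$ will be shrunk finitely many times, independently of $N$. If $l\ge1$, we take it relatively compact in a chart on which the data are defined. The letter $C$ denotes constants independent of $N$ and of $b\in U$.

The endomorphism $\Theta_b=\frac12(I-J_bJ_0)$ of $TX$ satisfies $\Theta_bJ_0=J_b\Theta_b$ and $\Theta_{b_0}=I$. It is invertible over $\overline\Omega$ for $b\in U$. We use $\Theta_b^*$ to identify forms of each type for $J_b$ with forms of the same type for $J_0$. By (1), this preserves the classes of the data and of the solutions.

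Thus $\bar\partial_b$ becomes an operator between fixed smooth bundles. Its leading coefficients are of class $C^{l,(k,\alpha)}$. On functions it has no term of order zero. On other forms, when $k\ge1$, that term is of class $C^{l,(k-1,\alpha)}$.

**The case $k=0$.** Here $n=1$, $(p,q)=(0,1)$ and $m=0$. Take $\Omega$ smoothly bounded, and let $P$ be the right inverse of $\bar\partial_{b_0}$ from fact 3. As in [F2], for $b$ near $b_0$ the operator
$$T_b=P(\bar\partial_bP)^{-1}:C^{0,\alpha}_{0,1}(\overline\Omega)\to C^{1,\alpha}(\overline\Omega)$$
is a right inverse of $\bar\partial_b$, and it is $C^l$ in $b$ in the operator norm.

The compact set $\overline\Omega\setminus W$ is disjoint from $\widehat K_{b_0}$. So there are finitely many open sets $O_i\Subset X$ covering it, functions $h_i\in\mathcal O(X,J_0)$, and a neighbourhood $V\Subset\Omega$ of $K$ such that
$$|h_i|>2\ \text{ on }\overline O_i\cap\overline\Omega,\qquad |h_i|<\tfrac12\ \text{ on }\overline V.$$
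The functions $h_{i,b}=h_i-T_b\bar\partial_bh_i$ are $J_b$-holomorphic on $\Omega$, are $C^l$ in $b$ with values in $C^{1,\alpha}(\overline\Omega)$, and equal $h_i$ at $b_0$. Hence they satisfy the same inequalities for $b\in U$.

Choose $\eta_i\in C_c^\infty(O_i)$ with $\sum\eta_i=1$ on $\overline\Omega\setminus W$, and set
$$u_b^N=\sum_i h_{i,b}^N\,T_b\big(h_{i,b}^{-N}\eta_i\beta_b\big).$$
Then $\bar\partial_bu_b^N=\sum\eta_i\beta_b=\beta_b$ on $\Omega$. Each derivative or Hölder difference of $h_{i,b}^{\pm N}$ costs a factor $O(N)$. Therefore $|u^N|_{\nu,U,K}\le CN^C4^{-N}$. Property 3 is clear. ∎

## 4. Proof of Proposition 1 for $k\ge1$

Choose $\rho$ by fact 2 for $J_0$, $K$ and $W$. Take $c>0$ so large that $\Omega=\{\rho<c\}$ is nonempty and contains $K\cup L$. Put
$$M=c-\min\rho,\qquad \tau=\frac{M}{c-\rho},\qquad \varphi=N\tau^3 .$$
Then $\tau\ge1$ is an exhaustion of $\Omega$, and $d\tau=M^{-1}\tau^2d\rho$.

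Fix a smooth $J_0$-Hermitian metric on $X$ and a smooth connection $\nabla$. All adjoints, inner products $(\cdot,\cdot)$ and norms $\|\cdot\|$ refer to the unweighted space $L^2(\Omega)$ of this one metric. Define
$$D_b=e^{-\varphi}\bar\partial_be^{\varphi},\qquad D_b^*=e^{\varphi}\bar\partial_b^*e^{-\varphi},\qquad A_bv=(D_bv,D_b^*v),$$
where $\bar\partial_b^*$ is the formal adjoint. Let $\mathcal V_b$ be the space of $(p,q)$-forms $v\in L^2(\Omega)$ with $A_bv\in L^2(\Omega)$ in the weak sense. It is complete in the graph norm.

Choose a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(\tau/R)$. Then $\chi_R$ has compact support in $\Omega$, and $|d\chi_R|\le C\tau\mathbf 1_{\{\tau\ge R\}}$.

### 4.1. The basic estimate

**Lemma 2.** *For $N\ge N_0$ and $b\in U$, the space $C_c^\infty(\Omega)$ is dense in $\mathcal V_b$, and every $v\in\mathcal V_b$ satisfies*
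$$N\|\tau^2v\|^2\le C\|A_bv\|^2,\qquad \|\tau^{-2}\nabla v\|\le CN\|A_bv\|.\tag{2}$$

*Proof.* **Step 1: a commutator identity.** Cover $\overline\Omega$ by finitely many patches with smooth unitary frames $e_1,\dots,e_n$ of $T^{1,0}_{J_0}X$ and dual frames $\omega^i$. On a patch put
$$Y_i=\Theta_be_i,\qquad Z_i^-=Y_i-(Y_i\varphi),\qquad Z_i^+=\bar Y_i+(\bar Y_i\varphi).$$
The $Y_i$ form a $C^1$ frame of $T^{1,0}_{J_b}X$. These operators act on forms coefficientwise.

Let $\varepsilon_i$ be exterior multiplication by $\bar\omega^i$ and let $\iota_i$ be its adjoint. Then $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$ and $\sum|\iota_iv|^2=q|v|^2$. We have
$$D_b=\sum\varepsilon_iZ_i^++O(1),\qquad D_b^*=-\sum\iota_iZ_i^-+O(1),$$
where $O(1)$ denotes a bundle map bounded independently of $N$ and $b$.

Let $\rho_{i\bar j}$ and $\varphi_{i\bar j}$ be the $J_b$-Levi forms evaluated on $(Y_i,\bar Y_j)$. The matrix $(\rho_{i\bar j})$ depends continuously on $J_b\in C^1$, so it is uniformly positive on $\overline\Omega$ for $b\in U$. Since
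$$\varphi_{i\bar j}=3NM^{-1}\tau^4\rho_{i\bar j}+12NM^{-2}\tau^5(Y_i\rho)(\bar Y_j\rho),$$
we get
$$C^{-1}N\tau^4\le(\varphi_{i\bar j})\le CN\tau^5.\tag{3}$$

Split $[Y_i,\bar Y_j]=Y'+Y''$ into its $(1,0)$ and $(0,1)$ parts for $J_b$. Then
$$\varphi_{i\bar j}=Y_i\bar Y_j\varphi-Y''\varphi=\bar Y_jY_i\varphi+Y'\varphi,$$
and therefore
$$[Z_i^-,Z_j^+]=2\varphi_{i\bar j}+\big(Y'-(Y'\varphi)\big)+\big(Y''+(Y''\varphi)\big).$$
The last two terms are combinations of the operators $Z^-$ and $Z^+$ with bounded coefficients. The formal adjoint of $Z_i^\pm$ is $-Z_i^\mp+O(1)$. Integrating by parts, we obtain for test functions $f,g$ supported in the intersection of $\Omega$ with the patch
$$(Z_i^-f,Z_j^-g)-(Z_j^+f,Z_i^+g)=2(\varphi_{i\bar j}f,g)+O\Big(\int(|Z^-f|+|Z^+f|)\,|g|\Big).\tag{4}$$
Only one derivative of $J_b$ has been used.

**Step 2: test forms.** Let $v\in C_c^\infty(\Omega)$ be supported in a patch, and put $E=\|Z^+v\|^2+N\|\tau^2v\|^2$. The anticommutation relations give
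$$\Big\|\sum\varepsilon_iZ_i^+v\Big\|^2+\Big\|\sum\iota_iZ_i^-v\Big\|^2=\|Z^+v\|^2+\sum_{i,j}\Big[(Z_i^-\iota_iv,Z_j^-\iota_jv)-(Z_j^+\iota_iv,Z_i^+\iota_jv)\Big].$$
Using (4), the lower bound in (3), and $q\ge1$, we find
$$E\le C\|A_bv\|^2+C\|v\|^2+C\int(|Z^-v|+|Z^+v|)\,|v|.\tag{5}$$

Next, (4) with $i=j$ and $f=g$, together with the upper bound in (3), gives
$$\|Z^-f\|^2\le C\big(\|Z^+f\|^2+N\|\tau^{5/2}f\|^2\big).$$
Apply this to the coefficients of $\tau^{-1}v$. As $d(\tau^{-1})$ is bounded, we get $\|\tau^{-1}Z^-v\|^2\le CE$. Hence the last two terms of (5) are at most $CE^{1/2}\|\tau v\|\le CN^{-1/2}E$, and they are absorbed for large $N$.

This proves the first inequality in (2) on a patch. A fixed partition of unity extends it to all test forms: the commutators with $A_b$ are $O(1)$, and the resulting term $C\|v\|^2$ is again absorbed.

For test forms $f$, Gårding's inequality reads
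$$\|\nabla f\|\le C(\|\bar\partial_bf\|+\|\bar\partial_b^*f\|+\|f\|).$$
It holds at $b_0$, and for $b\in U$ by perturbation. Take $f=\tau^{-2}v$ and use $|d\varphi|\le CN\tau^4$. This gives $\|\tau^{-2}\nabla v\|\le C(\|A_bv\|+N\|\tau^2v\|)$, and the second inequality in (2) follows.

**Step 3: density.** By Friedrichs' lemma, compactly supported elements of $\mathcal V_b$ are graph-norm limits of test forms. So they satisfy (2).

Let $v\in\mathcal V_b$. The functions $\chi_R\tau^{-1}$ and their gradients are bounded uniformly in $R$. Applying (2) to $\chi_R\tau^{-1}v$ and letting $R\to\infty$ shows that $\tau v\in L^2$. The bound on $d\chi_R$ now gives $\chi_Rv\to v$ in the graph norm. This proves density, and hence (2) on all of $\mathcal V_b$. ∎

### 4.2. Dependence of the Green operator on $b$

The space $\mathcal V_b$ varies with $b$, so we compare it with a fixed scale. For $t\in\mathbb R$, let $\mathcal H_t$ be the Hilbert space of $(p,q)$-forms $v\in H^1_{\rm loc}(\Omega)$ with
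$$\|v\|_t^2=\int_\Omega e^{2t\tau}\big(\tau^4|v|^2+|\nabla v|^2\big)<\infty .$$
The cutoffs $\chi_R$ show that test forms are dense in $\mathcal H_t$. Let $\mathcal H_t'$ denote the antidual of $\mathcal H_{-t}$. For $s<t$ we have $\mathcal H_t\subset\mathcal H_s$ and $\mathcal H'_t\subset\mathcal H'_s$.

We can write
$$A_b=a_b\nabla+a_b'+N\tau^4a_b'',\tag{6}$$
where $a_b,a_b',a_b''$ are independent of $N$ and are $C^l$ in $b$ with values in $C^0(\overline\Omega)$. Every power of $\tau$ is $O(e^{\epsilon\tau})$. So (2) and (6) give, for every $\epsilon>0$,
$$\mathcal H_\epsilon\subset\mathcal V_b\subset\mathcal H_{-\epsilon},\qquad \|v\|_{-\epsilon}\le C_\epsilon N\|A_bv\|\quad(v\in\mathcal V_b).\tag{7}$$

For the same reason, when $s<t$ the formula $\langle\Box_bv,w\rangle=\int\langle A_bv,A_bw\rangle$ defines a bounded operator $\Box_b:\mathcal H_t\to\mathcal H_s'$. It is $C^l$ in $b$ in the operator norm, and each of its $b$-derivatives has norm $O(N^2)$.

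By Lemma 2, $\|A_b\cdot\|$ is a Hilbert norm on $\mathcal V_b$. Let $t>0$ and $\gamma\in\mathcal H_t'$. By (7) and the Riesz theorem, there is a unique $G_b\gamma\in\mathcal V_b$ with
$$(A_bG_b\gamma,A_bw)=\langle\gamma,w\rangle\qquad\text{for all }w\in\mathcal V_b.$$

**Lemma 3.** *After increasing $N_0$, the following holds for all $N\ge N_0$ and all $0<s<t\le1$. The operator $G_b$ maps $\mathcal H_t'$ boundedly into $\mathcal H_s$ and is $C^l$ in $b\in U$ in the operator norm. Each of its $b$-derivatives, including the one of order zero, has norm at most $CN^C$. Here $C$ may depend on $s$, $t$ and the order.*

*Proof.* Put $r=(t+s)/2$ and $\epsilon=(t-s)/2$. Let $v=G_b\gamma$ and $h=\exp(r\min(\tau,R))$. The function $h$ is Lipschitz and constant outside a compact subset of $\Omega$. Hence $hv$ and $h^2v$ belong to $\mathcal V_b$.

The commutator $\sigma=[A_b,h]$ is a bundle map with $|\sigma|\le C|dh|\le C\tau^2h$. This constant is independent of $R$, $s$ and $t$. From
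$$A_b(hv)=hA_bv+\sigma v,\qquad A_b(h^2v)=h^2A_bv+2h\sigma v$$
we obtain
$$\|A_b(hv)\|^2=\operatorname{Re}(A_bv,A_b(h^2v))+\|\sigma v\|^2\le|\langle\gamma,h^2v\rangle|+C\|\tau^2hv\|^2 .$$
By (2), the last term is at most $\frac12\|A_b(hv)\|^2$ for $N\ge N_0$, with $N_0$ independent of $s$ and $t$.

Since $t=r+\epsilon$, the bounds on $h$ and $dh$ together with (7) give, uniformly in $R$,
$$\|h^2v\|_{-t}\le C\|hv\|_{-\epsilon}\le CN\|A_b(hv)\|.$$
It follows that $\|A_b(hv)\|\le CN\|\gamma\|_{\mathcal H_t'}$, and then $\|hv\|_{-\epsilon}\le CN^2\|\gamma\|_{\mathcal H_t'}$. Let $R\to\infty$. By Fatou's lemma and $s=r-\epsilon$,
$$\|G_b\gamma\|_s\le C\|e^{r\tau}v\|_{-\epsilon}\le CN^2\|\gamma\|_{\mathcal H_t'}.\tag{8}$$

By (7), $G_b\Box_bv=v$ for $v\in\mathcal H_t$. By density of test forms, $\Box_bG_b\gamma=\gamma$. Choose $t>t_1>t_2>s$. Then
$$G_{b'}-G_b=-G_{b'}(\Box_{b'}-\Box_b)G_b,$$
where the right side is the composition
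$$\mathcal H_t'\to\mathcal H_{t_1}\to\mathcal H_{t_2}'\to\mathcal H_s.$$
With (8), this proves norm continuity of $G_b$ for every pair $s<t$.

If $l\ge1$, the same identity then proves differentiability, with $\dot G_b=-G_b\dot\Box_bG_b$. Here a dot denotes a first derivative in $b$. If $G_b$ is $C^i$ for all pairs $s<t$ and $i<l$, this formula shows that it is $C^{i+1}$ for all pairs.

Each derivative of $G_b$ is thus a finite sum of finite products of $G_b$ and derivatives of $\Box_b$. Inserting finitely many exponents between $s$ and $t$ gives the polynomial bounds. ∎

### 4.3. Solving the equation

**Lemma 4.** *If $\gamma\in L^2(\Omega)\cap\mathcal H_1'$ and $D_b\gamma=0$, then $w=D_b^*G_b\gamma$ satisfies $D_bw=\gamma$ and $D_b^*w=0$ weakly.*

*Proof.* Integrability gives $\bar\partial_b^2=0$ on currents. Thus
$$(D_b\psi,D_b^*\psi')=0\tag{9}$$
for test forms $\psi,\psi'$ of the appropriate degrees. In particular the closed subspace $\mathcal N=\{v\in L^2:D_bv=0\}$ contains $D_b\psi$ for every test form $\psi$ of type $(p,q-1)$.

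Let $v=G_b\gamma$, and let $v'$ be its component orthogonal to $\mathcal N$. Then $D_b^*v'=0$ and $D_bv'=D_bv$, so $v'\in\mathcal V_b$. Since $\gamma\in\mathcal N$,
$$\|D_bv\|^2=(A_bv,A_bv')=(\gamma,v')=0 .$$
Hence $(D_b^*v,D_b^*\psi')=(\gamma,\psi')$ for all test forms $\psi'$. This says $D_bw=\gamma$. Finally, (9) and the density in Lemma 2 give $(D_b\psi,D_b^*v)=0$ for all test forms $\psi$, that is, $D_b^*w=0$. ∎

### 4.4. Interior regularity with parameters

Let $P_b=(D_b,D_b^*)$ act on $(p,q-1)$-forms. The second component is absent if $q=1$. We have $P_b=P_b^0+Nc_b$, where $P_b^0=(\bar\partial_b,\bar\partial_b^*)$ has injective symbol and $c_b$ has order zero. By (1), all coefficients are of class $C^{l,(m,\alpha)}$ on $\Omega$. The leading coefficients are also $C^1$.

Let $V\Subset V'\Subset\Omega$ be smoothly bounded, and let $m'\le m$ be finite. Every $w\in L^2(V')$ with $P_bw\in C^{m',\alpha}(V')$ belongs to $C^{m'+1,\alpha}(V)$, and
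$$\|w\|_{C^{m'+1,\alpha}(V)}\le CN^C\big(\|P_bw\|_{C^{m',\alpha}(V')}+\|w\|_{L^2(V')}\big)\tag{10}$$
locally uniformly in $b$.

To see this, apply fact 4 to $P_b^0w=P_bw-Nc_bw$ on a finite chain of shrinking domains. The $L^r$ estimates and Sobolev embeddings lead from $L^2$ to $C^{0,\alpha}$. The Schauder estimates then lead to $C^{m'+1,\alpha}$. The number of steps is independent of $N$, and each costs a factor $CN$.

**Lemma 5.** *Suppose that $b\mapsto w_b\in L^2(\Omega)$ is $C^l$ and that $g_b=P_bw_b$ is of class $C^{l,(m,\alpha)}$ on $\Omega$. Then $w$ is of class $C^{l,(m+1,\alpha)}$ on $\Omega$. If moreover all $g_b$ vanish on a fixed neighbourhood of $K$, then for $U$ small, independently of $N$,*
$$|w|_{\nu,U,K}\le CN^C\max_{|\kappa|\le\min(l,\nu)}\ \sup_{b\in U}\|\partial_b^\kappa w_b\|.$$

*Proof.* Apply (10) to
$$P_{b'}(w_{b'}-w_b)=g_{b'}-g_b-(P_{b'}-P_b)w_b$$
and let $b'\to b$. This proves the first assertion for $l=0$.

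For finite $l\ge1$ we use induction. Differentiating the weak equation gives $P_b\dot w_b=\dot g_b-\dot P_bw_b$. By the inductive hypothesis for $w$, the right side is of class $C^{l-1,(m,\alpha)}$. By the inductive hypothesis for $\dot w$, the family $\dot w$ is of class $C^{l-1,(m+1,\alpha)}$. Integrating $\dot w$ along coordinate segments shows that it is also the derivative of $w$ in the Hölder norms. The case $l=\infty$ follows.

For the estimate, apply (10) with $m'=\min(m,\nu)$ successively to the differentiated equations, on finitely many shrinking neighbourhoods of $K$. ∎

### 4.5. End of the proof

Put
$$\gamma_b=e^{-\varphi}\beta_b,\qquad w_b=D_b^*G_b\gamma_b,\qquad u_b^N=e^{\varphi}w_b .$$
On $\Omega\setminus W$ we have $\rho>0$, so $\tau^3\ge a_1:=(M/c)^3$ and $e^{\tau-\varphi}\le e^{-(N-1)a_1}$. Also $\|\gamma\|_{\mathcal H_1'}\le\|e^\tau\gamma\|$. Since $\beta_b$ vanishes on $W$, the map $b\mapsto\gamma_b\in\mathcal H_1'$ is $C^l$, and it and each of its derivatives are $O(e^{-Na_1})$.

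By Lemma 3 with $t=1$, $s=\frac12$, and by (6), the map $b\mapsto w_b\in L^2(\Omega)$ is $C^l$. It and each of its derivatives are $O(N^Ce^{-Na_1})$.

By Lemma 4, $P_bw_b=(\gamma_b,0)$. In particular $\bar\partial_bu_b^N=\beta_b$ on $\Omega$. By Lemma 5, $u^N$ is of class $C^{l,(m+1,\alpha)}$, and $|w|_{\nu,U,K}\le CN^Ce^{-Na_1}$.

Since $\rho<0$ on $K$, there is $a_0<a_1$ with $\tau^3\le a_0$ near $K$. Therefore
$$|u^N|_{\nu,U,K}\le CN^Ce^{-N(a_1-a_0)}\longrightarrow0 .$$
Property 3 holds because $u_b^N$ is linear in $\beta_b$. This proves Proposition 1, and with it Theorem A(a). ∎

## 5. Tameness is necessary: proof of Theorem A(b)

A non-tame family has $n\ge2$, so $k\ge1$. There are a point $b_0$, a compact $K$, an open $W\supset\widehat K_{b_0}$, and distinct points $b_j\ne b_0$ with $b_j\to b_0$ and $\widehat K_{b_j}\not\subset W$.

By fact 2 and an affine change of $\rho$, there is a strictly $J_{b_0}$-plurisubharmonic exhaustion $\rho$ with $\rho<0$ on $K$ and $\rho>1$ off $W$. Put
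$$K'=\{\rho\le1\},\qquad X_j=\{\rho<j+2\}.$$
After passing to a subsequence, $\rho$ is a $C^2$ strictly $J_{b_j}$-plurisubharmonic function on $X_j$. Hence $(X_j,J_{b_j})$ is Stein, and the hull of $K$ in this manifold lies in $\{\rho<0\}$.

**Claim.** Some $g_j\in\mathcal O(X_j,J_{b_j})$ is not a uniform limit on $K'$ of functions in $\mathcal O(X,J_{b_j})$.

Suppose not. Then $\widehat K_{b_j}\cap K'$ lies in the hull of $K$ in $X_j$, hence in $\{\rho<0\}$. So the function equal to $0$ on $\{\rho<0\}$ and to $1$ on $\{\rho>1\}$ is holomorphic near $\widehat K_{b_j}$. By Oka–Weil it is a uniform limit on $\widehat K_{b_j}$ of functions in $\mathcal O(X,J_{b_j})$. But it vanishes on $K$ and equals $1$ at a point of $\widehat K_{b_j}\setminus W$. This contradicts the definition of the hull and proves the claim.

Multiply $g_j$ by a constant so that
$$\sup_{K'}|g_j-F|\ge j\qquad\text{for all }F\in\mathcal O(X,J_{b_j}).\tag{11}$$

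By fact 1, $g_j$ is of class $C^{k+1,\alpha}$. Apply Proposition 1 on $X_j$ at the point $b_j$ to the forms $\bar\partial_bg_j$. Take the sets called $K$ and $W$ there to be empty, and take $L=L_j=\{\rho\le j+1\}$. For $b$ in a neighbourhood $U_j$ of $b_j$, we get functions $u_b$ of class $C^{l,(k+1,\alpha)}$ such that $g_j-u_b$ is $J_b$-holomorphic near $L_j$. Moreover $u_{b_j}=0$ by property 3.

Let $g_{j,b}$ be $g_j-u_b$ multiplied by a fixed cutoff function that has compact support in $X_j$ and equals $1$ near $L_j$. Choose $\theta_j\in C^l(B)$ supported in $U_j$ with $\theta_j(b_i)=\delta_{ij}$, and set
$$\beta_b=\sum_j\theta_j(b)\,\bar\partial_bg_{j,b}.$$
The $j$-th term vanishes on $B\times L_j$, so the sum is finite over each compact subset of $X$. Hence $\beta$ is a family of $\bar\partial_b$-closed $(0,1)$-forms of class $C^{l,(k,\alpha)}$.

If $\bar\partial_bf_b=\beta_b$ for all $b$, then $g_{j,b_j}-f_{b_j}$ is $J_{b_j}$-holomorphic on $X$. Since $g_{j,b_j}=g_j$ on $K'$, (11) gives $\sup_{K'}|f_{b_j}|\ge j$. So $f$ is not locally bounded. ∎

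## 6. Open Riemann surfaces

### Proof of Corollary B

The global statement is Theorem A(a) with $n=1$, $(p,q)=(0,1)$ and $m=k$.

Now suppose that the data are given on the closure of a Lipschitz domain $\Omega$. The orientation of $J_b$ is locally constant in $b$, so we may assume it is constant. Describe $J_b$ by a Beltrami coefficient $\mu_b$, and write $\beta_b=g_b(d\bar z+\bar\mu_bdz)$.

Extend $g_b$ and $\lambda_b=\mu_b(1-|\mu_b|^2)^{-1/2}$ to $X$ by E. M. Stein's linear extension operator, which is bounded on all the Hölder spaces. Then $\lambda_b(1+|\lambda_b|^2)^{-1/2}$ extends $\mu_b$ and has modulus less than $1$. The extended data are of class $C^{l,(k,\alpha)}$. Solve on $X$ and restrict to $\overline\Omega$. ∎

### Proof of Theorem C

We show that $\mathcal X=B\times X$ is a Stein manifold in a natural way. For the Teichmüller family of punctured compact surfaces, the corresponding fact is proved in [F3].

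**Step 1: charts.** Let $\Delta\Subset X$ be a small coordinate disc. By Ahlfors–Bers [AB], applied to $\mu_b|_\Delta$ extended by zero, there are injective $J_b$-holomorphic functions $w_b:\Delta\to\mathbb C$ for all $b\in B$. They are jointly continuous and holomorphic in $b$. By interior Schauder estimates, $b\mapsto w_b$ is locally bounded in $C^{k+1,\alpha}_{\rm loc}(\Delta)$, hence holomorphic into that space.

The maps $(b,x)\mapsto(b,w_b(x))$ are $C^1$ diffeomorphisms onto their images. Their differentials are complex linear for the structure $J_B\oplus J_b$. So they make $\mathcal X$ a complex manifold. Its holomorphic functions are, locally, exactly the holomorphic families in $C^{k+1,\alpha}$ annihilated by $\Lambda_b$.

**Step 2: right inverses.** Let $\Omega\Subset X$ be smoothly bounded. For each $b$, the operator $\Lambda_b:C^{k+1,\alpha}(\overline\Omega)\to C^{k,\alpha}(\overline\Omega)$ has a bounded right inverse $P$. To get one, extend the data and use fact 3 on a larger domain in $(X,J_b)$. Then $P(\Lambda_{b'}P)^{-1}$ is a right inverse of $\Lambda_{b'}$ that is holomorphic in $b'$ near $b$.

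The differences of these local right inverses form a cocycle in the holomorphic Banach bundle of operators $S$ with $\Lambda_bS=0$. The first cohomology of a holomorphic Banach bundle over a Stein manifold vanishes [Bu, Le]. Hence there is a right inverse $T_b$ that is holomorphic on all of $B$.

This gives two kinds of functions.

* Every $h\in\mathcal O(X,J_{b_0})$ has the holomorphic extension $h-T_b\Lambda_bh$ from $\{b_0\}\times\Omega$ to $B\times\Omega$.
* Let $x_0\in\Delta\Subset\Omega$, and let $\eta\in C_c^\infty(\Delta)$ equal $1$ near $x_0$. For $y$ near $x_0$, the function
$$F^y(b,\cdot)=\frac{\eta}{w_b-w_b(y)}-T_b\Big(\frac{\Lambda_b\eta}{w_b-w_b(y)}\Big)$$
is holomorphic on $B\times(\Omega\setminus\{y\})$. The second term is locally bounded on $B\times\Omega$, uniformly in $y$. So $F^y$ tends to infinity along $B\times\{y\}$.

**Step 3: $\mathcal X$ is Stein.** Exhaust $X$ by smoothly bounded domains $\Omega_j\Subset\Omega_{j+1}$ whose complements have no compact components. Put $\mathcal X_j=B\times\Omega_j$.

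Functions from $B$ and functions of the first kind separate points of $\mathcal X_j$ and give local coordinates. Consider a sequence without accumulation points in $\mathcal X_j$. Either its projection to $B$ is not relatively compact, or a subsequence converges to some $(b,x_0)$ with $x_0\in\partial\Omega_j$. In the first case a function from $B$ is unbounded on the sequence. In the second case $F^{x_0}$, constructed on $\Omega_{j+1}$, is unbounded on it. Thus $\mathcal X_j$ is Stein.

Next we use Oka's argument with moving poles. Let $S\subset\mathcal X_j$ be compact, let $\widehat S$ be its hull in $\mathcal X_{j+1}$, and let $E$ be the compact projection of $\widehat S$ to $X$. Suppose $E\not\subset\Omega_j$. Since the components of $X\setminus\Omega_j$ are noncompact, $E$ has a boundary point $x_0\notin\Omega_j$.

Let $y\to x_0$ with $y\notin E$. Then $F^y$, constructed on $\Omega_{j+1}$, is holomorphic near $\widehat S$. By Oka–Weil,
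$$\sup_{\widehat S}|F^y|=\sup_S|F^y|.$$
The left side tends to infinity and the right side stays bounded, a contradiction.

Hence $\widehat S\subset\mathcal X_j$, and $\mathcal X_j$ is Runge in $\mathcal X_{j+1}$. An increasing union of Stein manifolds, each Runge in the next, is Stein [St]. So $\mathcal X$ is Stein.

**Step 4: the solution.** Step 2 gives a solution $f^j_b=T_bg_b$ on each $\mathcal X_j$. The differences $f^i-f^j$ are holomorphic. Solving the first Cousin problem on $\mathcal X$ gives $H^j\in\mathcal O(\mathcal X_j)$ such that the functions $f^j-H^j$ agree on overlaps. They define the required solution. ∎

### Real analytic dependence fails

This is a version of a phenomenon found by Piccinini [Pi]. Take $X=\mathbb C$ with its standard structure and $B=\mathbb R$. Let $\eta\in C_c^\infty(\{|z|<1/3\})$ equal $1$ near $0$, and put
$$s_b(z)=\sum_{j\ge1}\frac{\eta(z-j)}{(b-\mathrm i/j)(z-j)} .$$
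Let $\beta_b=\bar\partial s_b$ off the poles, extended by zero across them. These smooth forms depend real analytically on $b$ on every compact subset of $\mathbb C$.

Suppose that $f$ is a continuous solution such that $b\mapsto f_b\in C^0(\{|z|\le\frac12\})$ is real analytic near $0$. For real $b$, the function
$$F(b,z)=\sin(\pi z)\,(s_b(z)-f_b(z))=\sum_\nu a_\nu(b)z^\nu$$
is entire in $z$. By Cauchy's formula, the $a_\nu$ extend holomorphically to one disc $|b|\le r$, where $|a_\nu|\le C2^\nu$. Also $|a_\nu|^{1/\nu}\to0$ uniformly on $[-r,r]$.

The two-constants theorem on the two half-discs gives $|a_\nu|^{1/\nu}\to0$ locally uniformly on $|b|<r$. Hence $F(b,j)=(-1)^j\pi/(b-\mathrm i/j)$ extends holomorphically to $|b|<r$ for every $j$. This is false for $j>1/r$.
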